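\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of involutions on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J10, 14E08}

\begin{abstract}
We classify involutions on Enriques surfaces with smooth $K3$ cover up to deformation, in every characteristic. There are $18$ irreducible families in characteristic different from $2$, and $11$ in characteristic $2$. All $18$ moduli spaces are rational over the prime field. For the six families without a fixed curve of positive genus we give a complete invariant of the isomorphism class.
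\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. In this paper an Enriques surface is a quotient $Y=X/\ep$ of a $K3$ surface by a free involution. For $p\ne2$ these are all Enriques surfaces. For $p=2$ they are the ones called singular or ordinary.

A \emph{pair} $(Y,\iota)$ is an Enriques surface with an involution. The lifts of $\iota$ to $X$ generate a group $G$ of order $4$. It is not cyclic, for it would then act freely, whereas $\chi(\cO_X)=2$. For $p\neq2$ we write $G=\{1,\ep,\theta,g\}$ with $g$ symplectic, and we let $D$ be the union of the curves fixed pointwise by $\iota$.

Ito and Ohashi \cite[Theorem~1.1]{IO} divided the complex pairs into $18$ types according to the action of $G$ on $H^2(X,\ZZ)$, and gave examples of each. We determine the components of the moduli stack $\cM$ of pairs for every $p$, and their function fields for $p\ne2$.

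\begin{theorem}\label{main}
The connected components of $\cM$ are irreducible.
\begin{enumerate}
\item If $p\ne2$, there are exactly $18$, listed in Table~\ref{table}. Each of them is defined over the prime field and is rational over it.
\item If $p=2$, there are exactly $11$. Every pair lifts canonically to characteristic $0$. The lifts of the generic members of the components have the $11$ types marked in Table~\ref{table}, and the dimensions are the same.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The components of $\cM$}\label{table}
\begin{tabular}{clclc}\toprule
No. & $D$ & Dimension & Birational model for $p\ne2$ & $p=2$\\ \midrule
{[1]} & $C^{(1)}+4\PP^1$ & 2 & $\Aff^4/\Gm^2$ & $\bullet$\\
{[2]} & $4\PP^1$ & 2 & $\PP(1,2,3)$ & \\
{[3]} & $4\PP^1$ & 2 & $\PP(1,2,2)$ & \\
{[4]} & $C^{(1)}+3\PP^1$ & 3 & $\Aff^5/\Gm^2$ & $\bullet$\\
{[5]} & $3\PP^1$ & 3 & $\PP(1,2,2,3)$ & \\
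{[6]} & $C^{(1)}+2\PP^1$ & 4 & $\Aff^6/\Gm^2$ & $\bullet$\\
{[7]} & $2\PP^1$ & 4 & $\PP(1,2,2,3,4)$ & \\
{[8]} & $C^{(1)}+\PP^1$ & 5 & $\Aff^7/\Gm^2$ & $\bullet$\\
{[9]} & $\PP^1$ & 5 & $\PP(1,2,2,3,3,4)$ & \\
{[10]} & $C^{(2)}+\PP^1$ & 6 & $\Aff^8/(\Gm^2\rtimes\fS_2)$ & $\bullet$\\
{[11]} & $C^{(1)}_1+C^{(1)}_2$ & 6 & $\Aff^8/(\Gm^2\rtimes\fS_2)$ & $\bullet$\\
{[12]} & $C^{(1)}$ & 6 & $\Aff^8/(\mathbb{G}_a\rtimes\Gm)$ & \\
{[13]} & $\emptyset$ & 6 & $\PP(1,2,2,2,3,3,4)$ & \\
{[14]} & $C^{(1)}$ & 6 & $\Aff^8/\Gm^2$ & $\bullet$\\
{[15]} & $C^{(2)}$ & 7 & $\Aff^{11}/\mathrm{GL}_2$ & $\bullet$\\
{[16]} & $C^{(3)}$ & 8 & $\Aff^{18}/(\mathrm{GL}_3\times\mathrm{O}_2)$ & $\bullet$\\
{[17]} & $C^{(4)}$ & 9 & $\PP^9/\fS_4$ & $\bullet$\\
{[18]} & $C^{(5)}$ & 10 & $\PP^{12}/(\mathrm{O}_2\wr\fS_2)$ & $\bullet$\\ \bottomrule
\end{tabular}
\end{table}

The numbering is that of \cite{IO}, and $C^{(j)}$ is a smooth curve of genus $j$. The preimage of $D$ in $X$ is disconnected in No.~[12] and connected in No.~[14]. Of Nos.~[2] and [3], the latter contains Lieberman's example.

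A fixed curve of positive genus provides a canonical model of the pair. Without such a curve one has to compare infinitely many elliptic fibrations. We do this for all such pairs, generic or not.

\begin{theorem}\label{invariant}
Let $p\ne2$. To every pair without a fixed curve of positive genus one can attach a point $\Phi(Y,\iota)\in\PP(1,2,2,2,3,3,4)$, read off from a Weierstrass equation. Two such pairs are isomorphic if and only if their points are equal.
\end{theorem}

Our results stop short in characteristic $2$ in two respects. We do not treat classical and supersingular Enriques surfaces, and we do not decide whether the $11$ components are rational.

Over $\mathbb{C}$, Brandhorst and Hofmann \cite{BH} classified finite group actions on $K3$ surfaces up to deformation with the aid of a computer, so we make no claim of novelty for the number of components when $p=0$. Rationality over $\mathbb{C}$ was proved for the moduli of Enriques surfaces by Kondo \cite{Kon2}, for nodal Enriques surfaces by Dolgachev and Kondo \cite{DK}, and for all but two types of non-symplectic involutions on $K3$ surfaces by Ma \cite{Ma}. Some complex cases of Table~\ref{table} are also known. The rationality of No.~[18] is recorded in \cite{Dol}, and No.~[17] is birational to the Prym moduli space of genus $4$, which is rational by Catanese \cite{Cat}. The surfaces of Nos.~[1]--[3] and [5] and their periods are described in \cite{Hor,BP,MN,Muk1,Muk2}.

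We use Horikawa's double quadrics \cite{Hor} and Kondo's base change construction \cite{Kon1,HS}, which Martin \cite{Mar} extended to all characteristics. Canonical lifts were applied to Enriques involutions in odd characteristic by Laface and Tirabassi \cite{LT}. For $p\ne2$ our proof uses neither the Torelli theorem nor the classification of \cite{IO}.

Section~2 contains the tools on torsors and function fields. Section~3 describes the invariant elliptic fibrations. Theorem~\ref{invariant} is proved in Section~4, and the two parts of Theorem~\ref{main} in Sections~5 and~6.

\section{Preliminaries}

\subsection{Elliptic fibrations}

Our reference is \cite{CDL}. Root lattices are negative definite, and $\Num(Y)\cong U\oplus E_8$. Let $W(Y)$ be the group generated by the reflections $s_\Gamma$ in $(-2)$-curves $\Gamma$. Every class in the closed positive cone has exactly one nef translate under $W(Y)$.

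A nef primitive isotropic class $f$ defines an elliptic fibration of $Y$ with fibre class $2f$. It lifts to an elliptic fibration $X\to\PP^1$ without multiple fibres. The involution $\ep$ acts non-trivially on the base, and the $\ep$-stable fibres are smooth or multiplicative. For $p\ne2$ their images are the two half-fibres, whose difference is $K_Y$.

An elliptic fibration and its Jacobian have the same $\chi(\cO)$ and, up to multiplicity, the same types of fibres. We also need the theory of Ogg and Shafarevich.

\begin{proposition}[{\cite[Chapter~4]{CDL}}]\label{OS}
Let $J\to\PP^1$ be a rational elliptic surface with a section. The group of torsors under its generic fibre is the direct sum of the corresponding local groups at the points $t\in\PP^1$. The multiple fibres of a torsor lie exactly where its local invariant is non-zero. If $p\ne2$, the $2$-torsion of the local group is $J_t[2]$, $\ZZ/2$ or $0$ according as $J_t$ is smooth, multiplicative or additive.
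\end{proposition}

In the smooth case, the invariant is $q\in J_t[2]$ if the torsor is locally the quotient of a smooth fibration by an involution which acts non-trivially on the base and translates the central fibre by $q$.

We will often use that an automorphism of a connected ADE configuration of curves has a fixed point.

\subsection{Function fields}

Let $k_0$ be the prime field if $p\ne2$, and $\overline{\mathbb{F}}_2$ if $p=2$. Fix an uncountable algebraically closed field $\Omega\supset k_0$. Since $H^0(T_Y)=0$, the stack $\cM$ has \'etale charts, although it is not separated.

Let $S$ be an integral \'etale chart of a reduced irreducible component of $\cM$ over $k_0$, of dimension $d$. A \emph{generic member} of the component is the pair over $\Omega$ given by an embedding $k_0(S)\subset\Omega$. An isomorphism class meets $S(\Omega)$ in a countable set. Hence any set of parameters which determines a generic member has transcendence degree at least $d$.

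As the chart is \'etale, $k_0(S)^{\mathrm{sep}}$ is the smallest separably closed field over which the generic member is defined. The \emph{function field} of the component is its subfield fixed by all elements of $\Aut(\Omega/k_0)$ that preserve the isomorphism class. Equivalently, it consists of the rational functions on $S$ which descend to $\cM$. The component is \emph{rational} if this field is purely transcendental over $k_0$. It is then geometrically irreducible.

\begin{lemma}\label{criterion}
Let $p\ne2$, and consider a class of pairs lying on components of dimension $d$. Suppose that it is parametrized, compatibly with $\Aut(\Omega)$, by a dense open subset of a geometrically integral $k_0$-variety $V$. Suppose that the isomorphism classes are the orbits of an algebraic group $H$ with finite stabilizers, and that $\dim V-\dim H=d$. Then exactly one component has its generic members in this class.

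Suppose moreover that a generic member is defined over a separably closed field $K$ if and only if its orbit has a $K$-point. Then the function field is $k_0(V)^H$.
\end{lemma}

\begin{proof}
A pair coming from a proper closed $H$-stable subset defined over $k_0$ is determined by fewer than $d$ parameters, so it is not a generic member. The remaining orbits are conjugate under $\Aut(\Omega)$. Take one, and let $L\subset\Omega$ be the field of values of $k_0(V)^H$ on it. By Rosenlicht's theorem, an automorphism of $\Omega$ preserves the isomorphism class if and only if it fixes $L$ pointwise. Thus every algebraically closed field of definition contains $L$, which has transcendence degree $d$. So the pair is a generic member.

Since $k_0(V)$ is separable over $k_0(V)^H$, the orbit has a $K$-point if and only if $L\subset K$. Hence $L^{\mathrm{sep}}=k_0(S)^{\mathrm{sep}}$, and the function field is $L$.
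\end{proof}

\begin{remark}\label{separable}
In our applications the stabilizers are finite because a $K3$ surface has no vector fields. The last hypothesis is always checked as follows.

The Picard schemes of $X$ and $Y$ are \'etale. So if the pair is defined over $K$, then so are its line bundles, fibrations and $(-2)$-curves. To reach our normal forms we then only extract roots of multiplicity at most $2$ of polynomials, and these lie in $K$.

Conversely, a normal form gives either a smooth double cover over $K$, or a torsor of order $2$ over $\overline K(t)$. Such a torsor descends along the purely inseparable extension $\overline K/K$. For our generic data, each singular point of the Weierstrass model of the Jacobian of $X$ is a node or lies on a multiplicative fibre over a $K$-point. This model is therefore resolved by blowing up $K$-points. Since $X$ is \'etale locally over the base isomorphic to its Jacobian, it has a smooth model over $K$.
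\end{remark}

\begin{lemma}\label{monomial}
Let $p\ne2$. Let a group $A$ act diagonally with respect to a basis of a $k_0$-vector space $V$. Let $H$ be $A$, or the group generated by $A$ and an involution which normalizes $A$ and permutes the basis. Then $k_0(V)^H$ is purely transcendental over $k_0$.
\end{lemma}

\begin{proof}
The field $k_0(V)^A$ is generated by a basis of the lattice of invariant Laurent monomials. A lattice with an involution is a direct sum of trivial, sign and regular summands. If $x$ generates a sign summand, replace it by $(x-1)/(x+1)$. The involution then acts linearly on the generators, hence diagonally after a change of basis, and the first case applies.
\end{proof}

\section{Involutions and elliptic fibrations}

In Sections~3--5 we assume $p\ne2$. Since $H^2(T_Y)=0$ and $\iota$ is tame, pairs have unobstructed deformations, also in mixed characteristic. So $\cM$ is smooth, and its connected components are irreducible.

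The fixed loci are smooth in families, so we may compute on a lift to characteristic $0$. The involution $g$ has eight fixed points, and $X^\theta$ is the preimage of $D$. The traces of $1,g,\ep,\theta$ on $H^2(X)$ are $22,6,-2,2e(D)-2$. Hence the sublattice $K_-$ on which $g=1$ and $\ep=-1$ has rank $8-e(D)/2$. The dimension of $\cM$ at the pair is therefore
\begin{equation}\label{dim}
d=\dim H^1(T_X)^G=\rank K_--2=6-\tfrac12e(D).
\end{equation}

\begin{lemma}\label{kinds}
Let $f$ be an $\iota$-invariant nef primitive isotropic class with $f\cdot D=0$. For the associated fibration of $X$, one of the following holds.
\begin{enumerate}
\item \textup{(First kind)} $g$ is the translation $t_\sigma$ by a $2$-torsion section $\sigma$ of the Jacobian, and $\iota$ preserves each half-fibre.
\item \textup{(Second kind)} $G$ acts faithfully on the base, and $\iota$ exchanges the half-fibres.
\end{enumerate}
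\end{lemma}

\begin{proof}
If $\theta$ acted trivially on the base, it would act by $-1$ on the differential of the generic fibre, and would fix a horizontal curve. This contradicts $f\cdot D=0$. If $g$ acts trivially on the base, it is a translation because it is symplectic. Otherwise $G$ acts faithfully, and $g$ exchanges the two fixed points of $\ep$ on the base.
\end{proof}

\subsection{The first kind}\label{first}

Put the double fibres of $Y$ at $t=0,\infty$, so that the base of $X$ has the coordinate $s=\sqrt t$. The Jacobian of $Y$ is
\begin{equation}\label{ab}
J\colon\ y^2=x\bigl(x^2+a(t)x+b(t)\bigr),\qquad \deg a\le2,\quad \deg b\le4,\quad \sigma=(0,0).
\end{equation}
By Proposition~\ref{OS}, the pair with its fibration is equivalent to $(J,\sigma)$ together with local invariants of order $2$ at $0$ and $\infty$. The curve $X^\theta$ lies over $s=0,\infty$. There are four possibilities at $t=0$, and likewise at $\infty$.

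\begin{itemize}
\item[(i)] $J_0$ is smooth and the invariant is $\sigma(0)$. Then $\theta$ fixes the fibre pointwise.
\item[(ii)] $J_0$ is smooth and the invariant is $(r,0)$, where $r^2+a(0)r+b(0)=0$. Then $\theta$ acts on the fibre as a non-zero translation.
\item[(iii)] $a(0)\ne0$ and $b$ vanishes to order $n>0$. The fibre of $X$ has type $I_{4n}$, and both $\ep$ and $g$ rotate it by half a turn. So $\theta$ fixes every node, and fixes pointwise exactly one branch through each. This contributes $n$ rational curves to $D$.
\item[(iv)] $a(0)^2=4b(0)\ne0$. Then $g$ preserves all components and nodes of the fibre, so $\theta$ acts freely on it.
\end{itemize}

If only (i) and (iii) occur, then $X$ is the pull-back of $J$, and
\begin{equation}\label{twist}
\ep=t_\sigma\circ(s\mapsto-s).
\end{equation}
Indeed, the quotient by this involution has the same local invariants as $Y$.

\subsection{The second kind}\label{second}

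Let $Q$ be the conic $x_1^2+x_2^2+x_3^2=0$. Put $(g_1,g_2,g_3)=(\ep,\theta,g)$, and let $g_i$ fix $x_i$ and change the signs of the other two coordinates. Then $\cO_Q(1)\cong T_Q$ equivariantly. The base of $X$ is equivariantly isomorphic to $Q$, uniquely up to $G$. So the base of $X/G$ is canonically the line $t_1+t_2+t_3=0$, where $t_i=x_i^2$.

The Hodge bundle of the fibration is $T_Q\otimes H^0(K_X)$, and its square is $\cO_Q(2)$. By averaging over $G$, we find a minimal Weierstrass equation for the Jacobian of $X$ of the form
\[y^2=F(\lambda,t_1,t_2),\]
where $\lambda$ is invariant and $F$ is a cubic form, monic in $\lambda$. It is unique up to scaling $\lambda$ and adding a linear form in $t_1,t_2$ to $\lambda$.

The group $G$ acts on $y$ through the character of $x_3$. So the Jacobian of $X/G$ is the rational elliptic surface $y^2=t_3F$. Its fibre at $t_3=0$ is additive, because the inertia group $\langle g\rangle$ acts by $-1$ on the Hodge bundle there.

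For $i=1,2$ we mark a root $q_i$ of $F|_{t_i=0}$, according to the fibres of $X$ over $x_i=0$.
\begin{itemize}
\item If they are smooth, $g_i$ acts on them as translation by a $2$-torsion point, and $q_i$ is the corresponding root. If $\theta$ acts trivially on them, $q_2$ is left undefined.
\item If they are multiplicative, $q_i$ is the double root when $g_i$ acts freely, and the simple root otherwise.
\item If they are additive, $q_i$ is the only root.
\end{itemize}

\begin{lemma}\label{determines}
The data $(F,q_1,q_2)$ determine the pair.
\end{lemma}

\begin{proof}
We recover $(X,G)$ as the minimal model of the pull-back to $Q$ of the generic fibre of $X/G$. So it suffices to find the local invariants of this torsor. Since $X$ has no multiple fibres, they vanish where $t_1t_2t_3\ne0$ and are killed by $2$ elsewhere. In particular they vanish at additive fibres. At a smooth fibre over $t_i=0$ the invariant is $q_i$, or zero if $q_i$ is undefined.

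At a multiplicative fibre the invariant is non-zero if $g_i$ acts freely, since the quotient then has a double fibre. Otherwise $g_i$ fixes a component pointwise. The image of this component has multiplicity one, so the invariant is zero.
\end{proof}

\section{Involutions without fixed curves of positive genus}

In this section $D=D_1+\dots+D_n$ is a sum of $n\ge0$ disjoint $(-2)$-curves.

\subsection{The lattice}

Consider the involution $\tau=\iota^*s_{D_1}\cdots s_{D_n}$ of $\Pic(Y)$. Its invariant lattice $M$ in $\Num(Y)$ consists of the $\iota$-invariant classes orthogonal to all $D_i$. Define $\chi\colon M\to\ZZ/2$ by
\[\tau\tilde x=\tilde x+\chi(x)K_Y,\]
where $\tilde x\in\Pic(Y)$ lifts $x$. A nef primitive isotropic $f\in M$ is of the second kind if and only if $\chi(f)=1$.

\begin{lemma}\label{lattice}
We have $n\le4$ and $M\cong U\oplus D_4$, and $\chi$ vanishes on $2M^*$.
\end{lemma}

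\begin{proof}
The Lefschetz number of $\iota$ is $4+2n$, so the invariant lattice of $\iota$ has rank $6+n$. Hence $n\le4$ and $\rank M=6$. Since $\Num(Y)$ is unimodular, $2M^*$ consists of the classes $x+\tau x$, and $\chi$ vanishes on them.

Let $x$ be a divisor avoiding the isolated fixed points, and let $\bar x$ be its push-forward to $Y/\iota$. Then $\bar x^2=x^2+x\cdot\iota x$ and $K_{Y/\iota}\cdot\bar x=-D\cdot x$. Therefore
\begin{equation}\label{parity}
x\cdot\iota x\equiv x\cdot D\pmod 2.
\end{equation}
So $x\cdot\tau x=x\cdot\iota x+\sum(x\cdot D_i)^2$ is even, and the discriminant form of $M$ takes integral values.

It follows that $M^*/M\cong(\ZZ/2)^l$ with $l$ even. Moreover $l\le4$, since $M^\perp$ has rank $4$. If $l$ were $0$ or $4$, then $M^\perp$ or $M^\perp(\frac12)$ would be even, unimodular and definite of rank $4$, which is impossible. Thus $l=2$, and $M\cong U\oplus D_4$ by \cite[Theorem~3.6.2]{Nik}.
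\end{proof}

Let $W_0$ be the centralizer of $\tau$ in $W(Y)$, acting on $\Pic(Y)$. It preserves $M$ and $\chi$.

\begin{lemma}\label{nef}
Every $x\in M$ in the closed positive cone has a nef translate under $W_0$.
\end{lemma}

\begin{proof}
Suppose that $x\cdot\Gamma<0$ for a $(-2)$-curve $\Gamma$. The effective class $\Gamma+\tau\Gamma\in M$ meets $x$ negatively, so it has negative square. As $M^\perp$ is negative definite, the curves $\Gamma$, $\iota\Gamma$ and $D_i$ form an ADE configuration.

Suppose that $\Gamma\cdot D=0$. By \eqref{parity}, $\iota\Gamma$ is equal to $\Gamma$ or disjoint from it. Put $w=s_\Gamma$ or $w=s_\Gamma s_{\iota\Gamma}$ accordingly.

Suppose that $\Gamma$ meets $D_i$. Then $\iota\Gamma=\Gamma$, since otherwise three of the curves pass through one point. The normal bundle of $\Gamma$ has even degree, so $\iota$ acts on it by the same sign at both fixed points of $\Gamma$. Hence the second fixed point lies on another curve $D_j$, and $\Gamma$ meets no further $D_k$. The roots $\Gamma+D_i$ and $\Gamma+D_j$ are orthogonal and are exchanged by $\tau$. Let $w$ be the product of their reflections.

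In each case $w\in W_0$, and $wx$ has smaller degree than $x$ on an ample class. We conclude by induction.
\end{proof}

Let $f_1,f_2\in M$ be isotropic classes in the closed positive cone with $f_1\cdot f_2=1$. After applying $W_0$ we may assume that $f_1+f_2$ is nef. Suppose that a $(-2)$-curve $\Gamma=af_1+bf_2+v$, with $v\perp f_1,f_2$, meets $f_2$ negatively. Then $a<0\le a+b$, and $2ab+v^2=-2$ forces $\Gamma=f_2-f_1$. So, up to order,
\begin{equation}\label{dichotomy}
f_1\text{ is nef, and either }f_2\text{ is nef or }f_2=f_1+\Gamma=s_\Gamma f_1\text{ for a $(-2)$-curve }\Gamma.
\end{equation}

We call two fibrations of the second kind \emph{adjacent} if their classes satisfy $f_1\cdot f_2=1$.

\begin{proposition}\label{connected}
There is a fibration of the second kind. Any two are joined by a chain of adjacent ones.
\end{proposition}

\begin{proof}
Take $f_1,f_2$ as in \eqref{dichotomy}. If both are nef, they define a map $X\to\PP^1\times\PP^1$ of degree $2$. They are not both of the first kind, since $X/g$ is not rational. If $f_2=f_1+\Gamma$, then $\Gamma$ is $\iota$-stable and disjoint from $D$. Its preimage consists of two sections of the fibration $f_1$. Neither $\ep$ nor $\theta$ has a fixed point on them, so both exchange them. Thus $g$ preserves a section, and $f_1$ is of the second kind.

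Let $f,f'\in M$ be primitive isotropic classes in the closed positive cone, with $\chi(f)=\chi(f')=1$ and $N=f\cdot f'\ge2$. The discriminant form of $M$ is anisotropic. So we can write $M=\langle f,f_0\rangle\oplus D_4$ with $f_0^2=0$ and $f\cdot f_0=1$. For $v\in D_4\otimes\mathbb{Q}$ put $|v|^2=-v^2$ and
\[f_v=f_0+v+\tfrac12|v|^2f.\]
Then $f'=Nf_u$ with $u\notin D_4$, and
\[f_v^2=0,\qquad f_v\cdot f=1,\qquad f_v\cdot f'=\tfrac N2|v-u|^2.\]

For $v\in D_4$ we have $\chi(f_v)=\chi(f_0)+\chi(v)+\frac12|v|^2$. By Lemma~\ref{lattice} this is a function on $D_4/2D_4^*\cong(\ZZ/2)^2$. It is not constant, because $\frac12|v|^2$ is not linear there. So $\chi(f_v)=1$ on some coset of $2D_4^*$.

The lattice $2D_4^*\cong D_4(2)$ has covering radius $\sqrt2$, and its deep holes are the points of $D_4\setminus2D_4^*$; see \cite[Chapter~4]{CS}. As $u\notin D_4$, our coset contains a vector $v$ with $|v-u|^2<2$. Then $f_v\cdot f'<N$. By induction, $f$ and $f'$ are joined by a chain of isotropic classes with $\chi=1$ and consecutive products $1$.

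Replace each member of the chain by its unique nef translate. By Lemma~\ref{nef} these define fibrations of the second kind. By \eqref{dichotomy}, consecutive ones are equal or adjacent.
\end{proof}

\subsection{The invariant}

Take a fibration of the second kind. Choose $\lambda$ so that the line $\lambda=0$ passes through $q_1$ and $q_2$. This fixes $\lambda$ up to a scalar, and
\[F=\lambda^3+\lambda^2(\alpha t_1+\beta t_2)+\lambda(\gamma t_1^2+\delta t_1t_2+\eta t_2^2)+t_1t_2(\kappa t_1+\nu t_2).\]
The \emph{polynomial of the fibration} is $c(z_1,z_2)=F(z_1z_2,z_2,z_1)/z_1z_2$. It is the case $\zeta=0$ of
\begin{equation}\label{c}
c=z_1^2z_2^2+z_1z_2(\alpha z_2+\beta z_1)+\gamma z_2^2+\delta z_1z_2+\eta z_1^2+\kappa z_2+\nu z_1+\zeta .
\end{equation}
By Lemma~\ref{determines}, $c$ determines the pair. Since $\ep$ is free, the definition of $q_1$ shows that
\begin{equation}\label{free}
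z^2+\beta z+\eta\ \text{ has distinct roots.}
\end{equation}

Call two polynomials \eqref{c} \emph{equivalent} if they are related by
\[c\longmapsto\mu^{-4}c(\mu z_1+a,\ \mu z_2-a).\]
There is a unique translation which makes $\alpha=0$. After performing it, put
\[\Phi=(\beta:\gamma:\delta:\eta:\kappa:\nu:\zeta)\in\PP(1,2,2,2,3,3,4).\]
This point records exactly the equivalence class of $c$.

Two adjacent fibrations give a $G$-equivariant map $X\to Q\times Q$ of degree $2$. So $X$ is the minimal resolution of a double cover $w^2=B$ with rational double points, where $B\in H^0(-2K_{Q\times Q})$. The section $B$ is $G$-invariant, being the inverse of the square of the $2$-form of $X$. With primes denoting the second factor, every invariant section has the form
\begin{equation}\label{B}
B=\sum_{i=1}^3m_it_it_i'+e(t_1t_2'-t_2t_1')+2\sum_{i=1}^3r_i\,x_jx_kx_j'x_k',\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
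Exchanging the factors replaces $e$ by $-e$ and changes nothing else.

Regard $B$ as a quadratic form in $x'$, with matrix $B_x$. By the classical formula for a pencil of conics, the Jacobian of the first projection is $y^2=F_B$, where $F_B=\det(\lambda I+B_x)$. Put
\[z_1=\frac{\lambda-et_2}{t_1},\qquad z_2=\frac{\lambda+et_1}{t_2},\qquad z_3=\frac\lambda{t_3}.\]
Then $F_B=t_1t_2t_3T$, where
\begin{equation}\label{T}
T=\det\begin{pmatrix}z_1+m_1&r_3&r_2\\ r_3&z_2+m_2&r_1\\ r_2&r_1&z_3+m_3\end{pmatrix}=z_3T_1(z_1,z_2)+T_0(z_1,z_2).
\end{equation}

The cubic $F_B$ has the root $\lambda=et_2$ on $t_1=0$ and the root $\lambda=-et_1$ on $t_2=0$. Let $c_B$ be the polynomial obtained by marking these two roots. The line through them is $\lambda'=\lambda+et_1-et_2=0$. Substituting $t_1=z_2-e$, $t_2=z_1+e$ and $\lambda'=t_1t_2$ gives $\lambda=z_1z_2+e^2$ and $t_3=-z_1-z_2$. Hence
\begin{equation}\label{key}
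c_B(z_1+e,z_2-e)=(z_1z_2+e^2)\,T_1-(z_1+z_2)\,T_0 .
\end{equation}
The right hand side depends on $e$ only through $e^2$.

\begin{lemma}\label{horikawa}
Suppose that $w^2=B$ has only rational double points. Let $G$ act on its minimal resolution so that $\ep$ and $\theta$ are non-symplectic. Then $\ep$ is free if and only if $c_B$ satisfies \eqref{free}. In that case we obtain a pair without fixed curves of positive genus, and the two projections have the polynomials $c_B(z_1,z_2)$ and $c_B(z_1+2e,z_2-2e)$.
\end{lemma}

\begin{proof}
For $i=1,2$ the involution $g_i$ has four fixed points on $Q\times Q$. So its fixed curves on the resolution are exceptional, hence rational. If $B$ vanishes at one of the four points, the preimage is a point or a connected ADE configuration, and contains a fixed point. Otherwise the non-symplectic lift exchanges the two preimages of each point, and is free.

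The values of $B$ at the fixed points of $g_1$ are $m_2+m_3\pm2r_1$. On the other hand
\[F_B(\lambda,0,1)=(\lambda-e)\bigl((\lambda+m_2)(\lambda-m_3)+r_1^2\bigr),\]
and the quadratic factor has discriminant $(m_2+m_3)^2-4r_1^2$. So $g_1$ is free if and only if this factor has distinct roots. This proves the first assertion. It also shows that $\lambda=et_2$ is the root $q_1$ whenever the fibre is singular.

If the fibre is smooth, the root $\lambda=et_2$ gives the singular conic of the pencil with vertex $(1:0:0)$. Translation by the corresponding $2$-torsion point induces on $Q$ the involution with this centre, which is $g_1$. So this root is again $q_1$. The same argument applies to $q_2$.

Thus $c_B$ is the polynomial of the first projection. Replacing $e$ by $-e$ in \eqref{key} gives that of the second.
\end{proof}

\begin{lemma}\label{link}
Let $c$ be a polynomial \eqref{c} satisfying \eqref{free}, with $c(0,0)=c(2e,-2e)=0$ for some $e\ne0$. Suppose that the associated equation $y^2=F$ over $Q$ is minimal, with non-zero discriminant. Then $c(z_1,z_2)$ and $c(z_1+2e,z_2-2e)$ are the polynomials of two fibrations of one pair.
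\end{lemma}

\begin{proof}
The curves $z_1z_2+e^2=0$ and $z_1+z_2=0$ on $\PP^1\times\PP^1$ meet transversally in the two points $\pm(e,-e)$, and $c(z_1+e,z_2-e)$ vanishes at both. By the Koszul complex, this polynomial has the form of the right hand side of \eqref{key}, with $T_0,T_1$ of bidegree at most $(1,1)$.

The polynomial $T=z_3T_1+T_0$ has leading term $z_1z_2z_3$. So it can be written as
\[T=\prod(z_i+m_i)-\sum a_i(z_i+m_i)+a_0 .\]
It has the form \eqref{T} if and only if $a_0^2-4a_1a_2a_3=0$. This expression is Cayley's hyperdeterminant of $T$, a quartic form in the coefficients of $T$; see \cite[Chapter~14]{GKZ}.

We are free to add to $T$ any multiple of $z_3(z_1+z_2)+z_1z_2+e^2$, whose hyperdeterminant is $4e^2\ne0$. Solving a quartic equation, we can therefore arrange that $T$ has the form \eqref{T}. Then $c=c_B$ for some $B$ as in \eqref{B}.

The Jacobian of $w^2=B$ is the $K3$ surface $y^2=F$. So a smooth model of $w^2=B$ has $\chi(\cO)=2$, and carries a non-zero $2$-form. As the dualizing sheaf of the double cover is trivial, this forces it to be normal with only rational double points. Now apply Lemma~\ref{horikawa}.
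\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariant}]
By Proposition~\ref{connected} and Lemma~\ref{horikawa}, the point $\Phi$ exists and does not depend on the fibration. Suppose that two pairs have the same $\Phi$. After scaling, their polynomials are $c(z_1,z_2)$ and $c(z_1+2e,z_2-2e)$ for some $e$. If $e=0$, the pairs are isomorphic by Lemma~\ref{determines}. Otherwise both are isomorphic to the pair of Lemma~\ref{link}.
\end{proof}

\section{Classification}

We prove Theorem~\ref{main}~(1), dividing the pairs according to the largest genus of a component of $D$. In each case $d$ is given by \eqref{dim}, and we apply Lemma~\ref{criterion} with Remark~\ref{separable}.

\subsection{No fixed curve of positive genus}

\begin{proposition}
These pairs form six components, Nos.~\textup{[2], [3], [5], [7], [9], [13]}. They are birational to the weighted projective spaces in Table~\ref{table}.
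\end{proposition}

\begin{proof}
Let $\Delta(z_2)$ be the discriminant of $c$ with respect to $z_1$. Its degree depends only on $\Phi$. We claim that
\begin{equation}\label{n}
n=4-\deg\Delta
\end{equation}
if the fibres over $t_2=0$ are not additive, that is, if $(\alpha,\gamma)\ne(0,0)$ in the polynomial of the fibration.

If $z^2+\alpha z+\gamma$ has distinct roots, both sides of \eqref{n} vanish. Otherwise it has a double root $r\ne0$, and $q_2$ is the simple root of $F|_{t_2=0}$. Let the Jacobian of $X/G$ have a fibre $I_j$ there. Then $X$ has two fibres $I_{2j}$, exchanged by $\ep$, and $\theta$ fixes every second component. So $n=j$.

Put $u=1/z_2$. The map $(z_1,u)\mapsto(\lambda,t_1,t_2)=(z_1,1,z_1u)$ identifies the curve $c=0$ near $(r,0)$ with the curve $F=0$ near its double root. These germs are of types $A_{3-\deg\Delta}$ and $A_{j-1}$, where $A_0$ means smooth. This proves \eqref{n}.

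If $\alpha=\gamma=0$ and $c(z,-z)$ has a non-zero root, Lemma~\ref{link} gives another fibration of the same pair with $(\alpha,\gamma)\neq(0,0)$. The remaining polynomials, with $\alpha=\gamma=0$ and $c(z,-z)=z^4$, depend on one parameter up to scaling. Since $d=6-n\ge2$, equation \eqref{n} holds for all generic members.

In the normalization $\alpha=0$ we have
\[\Delta(z)=(\delta z+\nu)^2-4(z^2+\beta z+\eta)(\gamma z^2+\kappa z+\zeta).\]
So the locus $V_n$ where $\deg\Delta\le4-n$ is defined by the first $n$ of the equations
\[\gamma=0,\qquad\kappa=0,\qquad4\zeta=\delta^2,\qquad\delta(2\nu-\beta\delta)=0 .\]
Thus $V_0,V_1,V_2,V_3$ are the weighted projective spaces listed for Nos.~[13], [9], [7], [5]. The locus $V_4$ has two components:
\begin{align*}
\PP(1,2,3)&\colon\quad c=z_1\bigl(z_1(z_2^2+\beta z_2+\eta)+\nu\bigr),\\
\PP(1,2,2)&\colon\quad c=(z_1z_2+\tfrac\delta2)^2+\beta z_1(z_1z_2+\tfrac\delta2)+\eta z_1^2 .
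\end{align*}
Each $V_n$ has pure dimension $6-n$. By Theorem~\ref{invariant}, a generic member with $n$ fixed curves maps to a generic point of $V_n$.

Conversely, at a general point of either component of $V_4$, condition \eqref{free} holds and $c(z,-z)$ has four distinct roots. The same then holds at a general point of every $V_n$. Translate one of the roots to $0$, choosing it so that $(\alpha,\gamma)\ne(0,0)$. Since $c(z,-z)=zF(z,1,-1)$, the discriminant of $F$ is a non-zero sextic, and $F$ has no triple root on any line $t_i=0$. So $y^2=F$ is minimal over $Q$. By Lemma~\ref{link} and \eqref{n}, our point comes from a pair with $n$ fixed curves.

The cubic $F=0$ is generically smooth for $n\le1$. For $n\ge2$ it is singular on $t_2=0$, and any further singular point of a reduced cubic is a node. So Remark~\ref{separable} applies, and Lemma~\ref{criterion} gives the six components and their function fields.

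It remains to locate Lieberman's two-dimensional family
\[w^2=(u^2-1)(u^2-a^2)(v^2-1)(v^2-b^2),\]
where $\theta$ is the covering involution and $\ep$ changes the signs of $u,v,w$. The function
\[\frac{(u-1)(u-a)(v-1)(v-b)}{(u+1)(u+a)(v+1)(v+b)}\]
is a square on $X$, and its square root is a fibration of the second kind. The map $(u,v)\mapsto(a/u,b/v)$ translates the fibres by a $G$-invariant $2$-torsion section. On the $\ep$-stable fibres it differs from $\ep$. So the cubic $F=0$ contains a line not passing through $q_1$. At the generic point of $\PP(1,2,3)$, the cubic is irreducible or its only line passes through $q_1$, depending on the root chosen. Hence No.~[3] is $\PP(1,2,2)$.
\end{proof}

\subsection{A fixed curve of genus one}

\begin{proposition}
These pairs form seven rational components, Nos.~\textup{[1], [4], [6], [8], [11], [12], [14]}.
\end{proposition}

\begin{proof}
The fixed elliptic curve defines a canonical fibration with $f\cdot D=0$.

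Suppose that it is of the first kind. Put the fixed elliptic curve at $t=\infty$, and consider the four cases of Subsection~\ref{first} at $t=0$. The coefficients $(a,b)\in\Aff^8$ are determined up to the torus $\Gm^2$ which scales $t$ and $x$. In case (i) we must also allow $t\mapsto1/t$, which permutes the coefficients.

Case (i) gives No.~[11]. Case (ii) gives No.~[14], where we use $r$ in place of $b(0)$ as a coordinate. In case (iii) the polynomial $b$ is divisible by $t^n$, and $n=1,2,3,4$ give Nos.~[8], [6], [4], [1]. In all these cases the number of moduli is $d$, and the quotient is rational by Lemma~\ref{monomial}. Case (iv) has five moduli while $d=6$, so it contains no generic member.

Suppose that the fibration is of the second kind. Then $X^\theta$ consists of the two smooth fibres over $t_2=0$, and $d=6$. By Lemma~\ref{determines} the pair is determined by $(F,q_1)$. Every general $(F,q_1)$ occurs: take the torsor under $y^2=t_3F$ whose only non-zero invariant is $q_1$, and pull it back to $Q$.

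Requiring that $q_1$ lie on $\lambda=0$ leaves eight coefficients and the substitutions $\lambda\mapsto\mu\lambda+at_1$. Since $q_1$ is generically a simple root, a unique $a$ kills the coefficient of $t_1t_2^2$. A diagonal action of $\Gm$ remains, so No.~[12] is rational.
\end{proof}

\subsection{A fixed curve of genus at least two}

The quotient $R=X/\theta$ is a smooth rational surface. It carries an involution $\psi$ induced by $\ep$, with exactly four fixed points. The branch curve $C+E\in|-2K_R|$ avoids them. Here $C$ lies over the component of genus at least $2$. By the Hodge index theorem, $C$ is connected and $E$ consists of rational curves. The genus of $C$ is at least $3$, and the triple $(R,\psi,C+E)$ determines the pair.

The adjunction argument in the next proof is borrowed from the theory of log del Pezzo surfaces of index two; compare \cite{Nak}.

\begin{proposition}\label{ten}
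The pairs with $E\ne0$ form one rational component, No.~\textup{[10]}. The surface $X$ is the pull-back of \eqref{ab}, $\ep$ is given by \eqref{twist}, and $\theta$ is the inversion.
\end{proposition}

\begin{proof}
Contract orbits of $(-1)$-curves disjoint from $C$ until none is left, and call the result $R'$. The divisor $A=K_{R'}+C$ has $h^0(A)\ge3$. It is nef, because a curve meeting it negatively would be a $(-1)$-curve disjoint from $C$. The image $E'\sim-2K_{R'}-C$ of $E$ is non-zero, since otherwise $-E$ would be linearly equivalent to an effective divisor.

Suppose that $A^2>0$. Then the members of $|A|$ are numerically connected, so $H^1(-A)=0$. By duality $H^1(-E')=0$, so $E'$ is connected. Its preimage in $X$ is then a connected $\ep$-stable ADE configuration, which is impossible.

Hence $A^2=0$, and the moving part of $|A|$ defines a fibration whose fibre $\Lambda$ satisfies $A\cdot\Lambda=0$. Since $C\cdot\Lambda>0$, we get $K_{R'}\cdot\Lambda=-2$ and $C\cdot\Lambda=E'\cdot\Lambda=2$. No component of $E$ is $\psi$-stable. So $X$ has a canonical elliptic fibration with two sections $O$ and $\sigma=\ep O$ fixed by $\theta$. Thus $\theta$ is the inversion, and $\sigma$ is $2$-torsion.

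The map $t_\sigma\ep$ is a non-symplectic involution which preserves $O$ and $\sigma$ and acts on the base by $s\mapsto-s$. In a Weierstrass equation with $\sigma=(0,0)$, it is therefore $(x,y,s)\mapsto(x,y,-s)$. This gives the stated form.

The curve $x^2+a(s^2)x+b(s^2)=0$ has genus at least $3$. So its discriminant has eight simple roots on $\PP^1$, and the genus is $3$. The singular fibres are then multiplicative or of type $III$, and $\theta$ fixes none of their components. Hence $D=C^{(2)}+\PP^1$ and $d=6$. The parameters and the group are those of No.~[11].
\end{proof}

\begin{proposition}\label{delpezzo}
The pairs with $E=0$ form four rational components, Nos.~\textup{[15]--[18]}.
\end{proposition}

\begin{proof}
Let $D$ have genus $m+1$. Then $-K_R$ is nef, $K_R^2=2m$ and $d=6+m$.

A smooth rational curve stable under an involution with isolated fixed points has even self-intersection. So the equivariant minimal model program \cite{Isk} contracts only pairs of disjoint $(-1)$-curves. It ends with a surface whose invariant Picard rank is at most $2$, and on whose Picard group $\psi$ has trace $4-2=2$. This surface has Picard rank $2$. It is $\mathbb{F}_0$ or $\mathbb{F}_2$, by the same parity and the nefness of $-K_R$. In toric coordinates $\psi(u,v)=(-u,-v)$. Hence $m\le4$, and $R$ is obtained by blowing up $4-m$ free orbits.

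Restriction to $C$ shows that the invariant part of $H^0(-2K_R)$ has dimension $1+h^0(2K_D)=3m+1$. This equals the corresponding Euler characteristic, so it is the minimal value among all such blow-ups. Thus the pairs coming from $\mathbb{F}_0$ form one irreducible family for each $m$. On $\mathbb{F}_2$ the centralizer of $\psi$ has dimension $3$, so the pairs coming from $\mathbb{F}_2$ have at most $2(4-m)+3m-3<d$ moduli. There is therefore at most one component for each $m$.

For each $m$ we now give a family with $d$ moduli, in which $R$ is a del Pezzo surface and the general $C$ is smooth and avoids the fixed points. The isomorphisms are read off from the anticanonical model.

\smallskip
\noindent\textbf{No.~[15]} ($m=1$). Take
\[R\colon\ w^2=y^4+a(t_0,t_1)y^2+b(t_0,t_1),\qquad C\colon\ y^2=c(t_0,t_1),\]
where $\psi$ changes the signs of $y$ and $w$. The binary forms $a,b,c$ have degrees $2,4,2$ and are determined up to $\mathrm{GL}_2$. Normalize $c=t_0t_1$. Lemma~\ref{monomial} applies to the remaining group $\mathrm{O}_2=\Gm\rtimes\fS_2$.

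\smallskip
\noindent\textbf{No.~[16]} ($m=2$). For ternary quadratic forms $Q_1,Q_2,Q_3$, take
\[R\colon\ y_1^2=Q_1(x),\ \ y_2^2=Q_2(x),\qquad C\colon\ y_1y_2=Q_3(x),\]
where $\psi$ changes the signs of $y_1$ and $y_2$. The group is $\mathrm{GL}_3\times\mathrm{O}_2$. Write
\[Q_1=\sum a_ix_i^2,\qquad Q_2=\sum b_ix_i^2,\qquad Q_3=\sum(c_ix_i^2+d_ix_jx_k).\]
This reduces $\mathrm{GL}_3$ to $\Gm^3\rtimes\fS_3$. The invariants of $\Gm^3$ are generated by $a_i/c_i$, $b_i/c_i$ and $e_i=d_jd_k/(c_id_i)$. Those of $\fS_3$ are then generated by the elementary symmetric functions of the $e_i$ and by the six sums
\[\sum_i e_i^la_i/c_i,\qquad\sum_i e_i^lb_i/c_i\qquad(l=0,1,2).\]
Lemma~\ref{monomial} applies to the action of $\mathrm{O}_2$ on these nine generators.

\smallskip
\noindent\textbf{No.~[17]} ($m=3$). Take the toric del Pezzo surface of degree $6$, with $\psi$ the inversion. Then $R/\psi$ is Cayley's cubic. Its automorphism group is $\fS_4$, permuting the coordinates of $\PP^3$, and $C/\psi$ is cut out by a quadric $\sum a_ix_i^2+\sum b_{ij}x_ix_j$. The group acts faithfully on $k_0(a_i/a_j)$, with rational fixed field. By Galois descent, the span of the $b_{ij}/\sum a_i$ over this field has an invariant basis. So the quotient is rational.

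\smallskip
\noindent\textbf{No.~[18]} ($m=4$). Here $R=\PP^1\times\PP^1$. With $x=uv$ and $y=u/v$, the curve $C$ is
\[\sum_{|i|+|j|\le2}b_{ij}x^iy^j=0.\]
Use the torus to arrange $b_{1,0}=b_{-1,0}$ and $b_{0,1}=b_{0,-1}$. The remaining group is generated by the scalars, the maps $x\mapsto\pm x^{\pm1}$ and $y\mapsto\pm y^{\pm1}$, and the exchange of $x$ and $y$. Lemma~\ref{monomial} applies, with a basis of products $(x^i\pm x^{-i})(y^j\pm y^{-j})$.
\end{proof}

We have found $6+7+1+4=18$ rational components, which proves Theorem~\ref{main}~(1). Over $\mathbb{C}$ the types of \cite{IO} are deformation invariants and all occur, so each type is exactly one component.

\section{Characteristic two}

\subsection{The canonical lift}

Let $p=2$, and let $W$ be the Witt ring of the algebraically closed ground field. We use three known results.
\begin{enumerate}
\item The $K3$ cover $X$ is ordinary \cite[Theorem~2.7]{Cre}.
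\item The deformation space of an ordinary $K3$ surface over $W$ is, functorially, a formal torus of dimension $20$. Its origin is a projective lift, the canonical lift, to which all line bundles extend \cite[Theorem~1.6, Proposition~1.8]{Nyg}.
\item The geometric generic fibre $X'$ of the canonical lift satisfies
\[H^2_{\text{\'et}}(X',\ZZ_2)\cong\ZZ_2\oplus\ZZ_2(-1)^{20}\oplus\ZZ_2(-2)\]
as a Galois module \cite[Theorem~C]{Tae}.
\end{enumerate}

By (2), $\Pic(X')=\Pic(X)$. So $X$ and $X'$ have the same nef classes and the same configurations of $(-2)$-curves, and automorphisms of $X'$ specialize to $X$. Moreover $G$ acts on the canonical lift, and $\ep$ remains free. We define the \emph{type} of the pair to be the type of $(X',G)$, and name $g$ and $\theta$ accordingly.

The deformation space of the pair is the subgroup of the torus fixed by $G$. It is the product of a finite group scheme and a formal torus of dimension $d=\dim H^1(T_{X'})^G$. Hence the reduced stack of $\cM$ is smooth, and its connected components are irreducible.

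Since $X$ is ordinary, $\Pic(X)\otimes k$ injects into $H^1(\Omega_X^1)$. So a surface with $r$ moduli has
\begin{equation}\label{picard}
\rank\Pic(X)\le20-r.
\end{equation}

\begin{lemma}
The type is not \textup{[2], [3], [5], [7], [9], [12]} or \textup{[13]}.
\end{lemma}

\begin{proof}
By Galois equivariance of the cup product, the summand $\ZZ_2\oplus\ZZ_2(-2)$ is orthogonal to the middle summand. So it is unimodular, and orthogonal to all algebraic classes. The complement of $K_-$ consists of algebraic classes, so this summand lies in $K_-\otimes\ZZ_2$. But for the seven listed types, \cite[Table~2]{IO} shows that $K_-$ is a sum of copies of $U(2)$, $A_1(2)$ and $D_4(2)$. All its inner products are then even.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
For each of the other $11$ types, at most one component has a generic member of that type.
\end{proposition}

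\begin{proof}
\emph{Types} [1], [4], [6], [8], [10], [11], [14]. The canonical elliptic fibration of $X'$ and the translation $t_\sigma$ specialize to $X$. Choose the coordinate on the base so that $\ep$ acts by $s\mapsto s+1$, and put $t=s^2+s$.

The Jacobian $J$ of $Y$ is rational, and its fibre at $\infty$ is ordinary or multiplicative \cite{CDL}. So the Weierstrass coefficient $a_1$ has degree $1$, and we may assume $a_1=t$. The coordinate $x(\sigma)=a_3/a_1$ has at most a simple pole, hence none. Move $\sigma$ to $(0,0)$ and substitute $y\mapsto y+(c_0+c_1t)x$ with suitable $c_0,c_1$. We get
\[J\colon\ y^2+txy=x^3+ax^2+b(t)x,\qquad a\text{ constant},\quad\deg b=4-n.\]
The fibre of $X$ at $\infty$ has type $I_{4n}$, and for $n>0$ it is rotated by half a turn by $t_\sigma$. It is the only $\ep$-stable fibre. Comparison with Subsection~\ref{first} on $X'$ shows that, when $g=t_\sigma$, the number of rational curves in $D$ on the lift is $n$.

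Except in type [14], $X'$ has a section $O$ with $\ep O=t_\sigma O$, and so does $X$. Then $X$ is the pull-back of $J$, and $\ep=t_\sigma\circ(s\mapsto s+1)$. The involution $\iota$ is induced by $t_\sigma$, or by the inversion in type [10]. So $(a,b)$ determines the pair.

In type [14] we have $n=0$. By Proposition~\ref{OS}, $Y$ is determined by its local invariant in $H^1(\ZZ/2,J(L))$, where $L$ is the field of Laurent series in $1/s$. The kernel of reduction of $J(L)$ is isomorphic to the group of $1$-units of $L$, whose $H^1$ has order $2$ by Hilbert's Theorem~90. So at most two classes have non-zero image in $J_\infty[2]\cong\ZZ/2$. The invariant of $Y$ is one of them, because $\ep$ is free.

The constant cocycle $\sigma$ is such a class. For this class $X$, and hence $X'$, has a $\theta$-stable section. Then $\theta$ has fixed points on two fibres of $X'$, which does not happen in type [14]. So $(a,b)$ determines the pair in this type too.

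In each of the seven types, a generic member is thus determined by at most $d$ coefficients. They must be $d$ algebraically independent elements, so the component is unique.

\smallskip
\emph{Types} [15]--[18]. For a generic member, \eqref{picard} shows that $K_-$ contains no non-zero algebraic class. Hence every $(-2)$-curve $\Gamma$ on $X'$ orthogonal to a $G$-invariant nef and big class is $\theta$-stable. Otherwise $\Gamma+g\Gamma-\theta\Gamma-\ep\Gamma$ would be such a class.

In the proof of Proposition~\ref{delpezzo}, it follows that $X'/\theta$ is a del Pezzo surface. It also follows that $X'\to\PP^1\times\PP^1$ contracts exactly $8-2m$ disjoint $(-2)$-curves. Specializing the two pencils, we obtain a map $X\to\PP^1\times\PP^1$ of degree $2$ with the same property. So $X$ is a finite double cover of the blow-up $R$ of $\PP^1\times\PP^1$ in $4-m$ free orbits of $\psi(u,v)=(u+1,v+1)$. The surface $R$ is del Pezzo, since $-K_R$ pulls back to an ample class. The cover has an equation
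\[z^2+az+b=0,\qquad a\in H^0(-K_R),\quad b\in H^0(-2K_R).\]

Let $P=(\infty,\infty)$ be the fixed point of $\psi$, and let $j=1,2$. The polynomials in $u$ of degree less than $2j$ form a free module over the group algebra of $\langle\psi\rangle$. Hence so do the sections of $-jK_{\PP^1\times\PP^1}$ vanishing at $P$. The blown-up orbits impose independent conditions on these sections, and the conditions form a free module. So the sections of $-jK_R$ vanishing at $P$ form a free module. In particular $\dim H^0(-jK_R)^\psi$ depends only on $j$ and $m$.

Now $\ep^*z=z+a'$, where $a$ and $a'$ are invariant. Since $\ep$ is free, $a'(P)=a(P)$. So $a+a'$ is an invariant element of a free module, and has the form $c+\psi^*c$. Replacing $z$ by $z+c$ gives $a'=a$, and then $b$ is invariant. The pair therefore belongs to the family parametrized by the $4-m$ orbits and the invariant sections $a,b$. This family is irreducible.
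\end{proof}

\subsection{Examples}

\begin{proposition}
Each of the $11$ types is the type of a generic member.
\end{proposition}

\begin{proof}
Kondo's surfaces of type~I exist in characteristic $2$ by \cite[Main Theorem]{Mar}, and they have a fibre $II^*$. Take one. The orthogonal complement of the diagram $E_8$ in this fibre is spanned by the half-fibre class $f$ and an isotropic class $f'$ with $f\cdot f'=1$. The class $h=f+f'$ is nef. Indeed, the computation before \eqref{dichotomy} shows that a curve meeting $h$ negatively would be a fibre component, and these have degree $0$ or $2$ on $h$.

Let $\Xi$ be a subdiagram of $E_8$ of one of the types
\[\emptyset,\ A_1,\ A_1^2,\ A_1^3,\ A_1^4,\ D_4,\ D_4\oplus A_1,\ D_6,\ E_7,\ E_8 .\]
The deformation space of the surface has dimension $10$, and keeping a $(-2)$-curve imposes at most one condition. So there is a generization $Y$ with at least $10-\rank\Xi$ moduli on which $\Xi$ survives. A negative definite configuration of $r$ curves on $Y$ gives $\rank\Pic(X)\ge10+r$. By \eqref{picard}, the curves of $\Xi$ are therefore the only curves orthogonal to $h$.

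The same holds on the canonical lift. There $|2h|$ defines a map of degree $2$ onto a quartic surface of Picard rank $2$ \cite[Chapter~3]{CDL}. Its covering involution fixes $f$ and $f'$. It preserves each curve of $\Xi$, since the longest element of the Weyl group of $\Xi$ is $-1$. It acts by $-1$ on the orthogonal complement $\Xi^\perp\subset E_8$. This involution specializes to $Y$.

So each of the ten lattices $\Xi^\perp$ is the anti-invariant lattice of $\iota$ on some component. These are the ten lattices $S_+(\frac12)$ of \cite[Table~1]{IO}. They distinguish the $11$ types, except that [10] and [11] both give $D_4$.

Take a generic member with lattice $D_4$. By the proof of Proposition~\ref{unique}, its surface has six moduli, has $n=0$, and carries both $t_\sigma$ and the inversion. The first involution has type [11]. The lift of the second fixes a rational curve and has $d\ge6$, so it has type [10]. Having six moduli, both pairs are generic members.
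\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
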